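# Sharpening Fisher's inequality through non-shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Füredi conjectured in 1991 that if $m$ sets pairwise meet in exactly $\lambda\ge1$ points and have no common point, then they cover at least $\binom m2$ pairs of points. They proved the case $\lambda=1$. We prove the conjecture for every $\lambda$ once $m$ exceeds an absolute constant, and show that equality holds exactly when the union of the sets has $m$ points. The proof charges the non-shadows of the family to the dimensions left unused in Fisher's inequality.

## 1 Introduction

### 1.1 Fisher's inequality and shadows

A family $\mathcal F$ is *$\lambda$-intersecting* if $|A\cap B|=\lambda$ for all distinct $A,B\in\mathcal F$. One of the oldest applications of linear algebra to set systems bounds the size of such a family. It originates with Fisher [5]. The form below is due to de Bruijn and Erdős [3] for $\lambda=1$, and to Majumdar [9] and Isbell [8] in general.

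**Theorem 1.1 (Fisher's inequality).** *If $\lambda\ge1$, then a $\lambda$-intersecting family of $m$ sets covers at least $m$ points.*

What happens if we count pairs instead of points? Let $\partial_2\mathcal F$ be the *shadow* of $\mathcal F$, consisting of the pairs contained in some member. The sets $\{0,1\},\dots,\{0,m\}$ cover only $m$ pairs, so some hypothesis is needed. Frankl and Füredi proposed the following.

**Conjecture 1.2 (Frankl–Füredi [6]).** *Let $\lambda\ge1$, and let $\mathcal F$ be a $\lambda$-intersecting family of $m$ sets with no point common to all of them. Then $|\partial_2\mathcal F|\ge\binom m2$.*

Since $n$ points span only $\binom n2$ pairs, this strengthens Theorem 1.1 for such families. For $k$-uniform families it also gives $m\binom k2\ge\binom m2$, which is Deza's bound $m\le k^2-k+1$ [4].

Frankl and Füredi [6] proved the conjecture for $\lambda=1$. The case of $m$ sets on $m$ points follows from the work of Ryser [10] and Woodall [11]. Chowdhury [2] proved it when $\sum_{A\in\mathcal F}\binom{|A|}2\ge\lambda\binom m2$, and used this to treat uniform families with small $\lambda$. To our knowledge, it has remained open for non-uniform families even when $\lambda=2$ and $m$ is large.

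We prove the conjecture for all large $m$, with a threshold independent of $\lambda$ and of the set sizes. Recall that a *sunflower* is a family whose pairwise intersections all coincide.

**Theorem 1.3.** *There is an absolute constant $m_0$ such that the following holds. If $\mathcal F$ is a $\lambda$-intersecting family of $m\ge m_0$ sets and is not a sunflower, then*
$$|\partial_2\mathcal F|\ge\binom m2 .$$
*Equality holds if and only if $\left|\bigcup_{A\in\mathcal F}A\right|=m$.*

The extremal families include all non-degenerate symmetric designs and $\lambda$-designs. These have not been classified, and the proof does not need a description of them.

We do not compute $m_0$, and the conjecture is left open for $m<m_0$. Every set in a counterexample has fewer than $m$ points, so Theorem 1.3 leaves only finitely many families undecided, over all $\lambda$ together.

Exchanging points and sets gives a statement about designs. A *pairwise balanced design of index $\lambda$* is a multiset of blocks covering each pair of points exactly $\lambda$ times.

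**Corollary 1.4.** *Consider a pairwise balanced design of index $\lambda$ on $m\ge m_0$ points in which fewer than $\lambda$ blocks contain every point. Then at least $\binom m2$ pairs of blocks intersect.*

### 1.2 Our method

Gao, Liu and Xu [7] observed that every non-shadow of a family supplies an extra independent polynomial in the linear algebra method. The number of non-shadows is therefore bounded by the dimension that the family leaves unused. See Ai and Liu [1] for further applications.

A similar trade-off arises for Fisher's inequality. On $n$ points the unused dimension is $n-m$, and we must show that there are at most $\binom n2-\binom m2$ non-shadow pairs. Here a pair cannot claim a whole dimension, so we let it claim a fraction of one. The orthogonal projection $P$ onto the span of the characteristic vectors satisfies $\|I-P\|^2=n-m$. At a non-shadow pair, the entry of $P$ is determined by the two points separately. We remove the points for which these entries are too small, and show that the pairs through them make up for the loss.

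The weights $1/(|A|-\lambda)$ and the explicit form of $P$ go back to Ryser [10] and Woodall [11]. Separating points of high and low degree is an idea of Deza [4].

**Organization.** Section 2 sets up the projection and treats two easy cases. Section 3 describes the structure of a large counterexample, and Section 4 proves Theorem 1.3.

**Notation.** Throughout, $\mathcal F$ is a $\lambda$-intersecting family of $m$ sets that is not a sunflower. Hence $\lambda\ge1$ and $|A|>\lambda$ for all $A\in\mathcal F$. We write $X=\bigcup_{A\in\mathcal F}A$, $n=|X|$ and $e=|\partial_2\mathcal F|$. The graph $G$ has vertex set $X$ and edge set $\partial_2\mathcal F$, and its non-edges are the *non-shadows*. For matrices, $\|\cdot\|$ is the Frobenius norm. Sums over $x\ne y$ are over ordered pairs.

## 2 Preliminaries

### 2.1 Tools

We first recall Chowdhury's criterion, with its proof.

**Lemma 2.1 ([2]).** *If $e\le\binom m2$, then $\sum_{A\in\mathcal F}\binom{|A|}2\le\lambda\binom m2$.*

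*Proof.* Let $K=\sum_A\binom{|A|}2$, and count for each pair the sets containing it. These counts sum to $K$, and their squares sum to $K+m(m-1)\binom\lambda2$. By Cauchy–Schwarz,
$$e\ge\frac{K^2}{K+m(m-1)\binom\lambda2}.$$
The right side is strictly increasing in $K$ and equals $\binom m2$ at $K=\lambda\binom m2$. ∎

Let $\mathcal L=\mathcal F\cup\{\emptyset\}$. Put $\Delta_A=|A|-\lambda$ for $A\in\mathcal F$, and $\Delta_\emptyset=\lambda$. These are positive integers, and $|A\triangle B|=\Delta_A+\Delta_B$ for distinct $A,B\in\mathcal L$. This is the metric on the leaves of a star, so we call the members of $\mathcal L$ *leaves*. Give the leaf $A$ weight $\omega_A=1/\Delta_A$, and let $S$ be the total weight.

Each point $x$ splits $\mathcal L$ into the leaves that contain $x$ and those that do not. Let $\mathcal L_x$ be the lighter part, with ties broken arbitrarily, and let $u_x$ be its weight. Thus $0<u_x\le S/2$. Set
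$$H=\{x:\emptyset\in\mathcal L_x\},\qquad \hat A=A\triangle H,\qquad \theta_A=\tfrac12\big(|\hat A|-\Delta_A\big).$$
Then $x\in\hat A$ if and only if $A\in\mathcal L_x$. Passing from $A$ to $\hat A$ preserves symmetric differences, so
$$|\hat A|=2\theta_A+\Delta_A,\qquad |\hat A\cap\hat B|=\theta_A+\theta_B\quad(A\ne B).\tag{1}$$

We will need to omit some points and reweight some leaves. Let $\mathcal K\subseteq\mathcal L$ be non-empty, with positive weights $\omega'_A$ of total $S'$, and give the other leaves weight zero. For $Y\subseteq X$, define $v_x=\omega'(\mathcal L_x)$ and the $Y\times Y$ matrix
$$R_{xy}=\omega'(\mathcal L_x\cap\mathcal L_y)-\frac{v_xv_y}{S'}.\tag{2}$$
Let $\sigma_{AB}=|(\hat A\cap\hat B)\setminus Y|$, and define the $\mathcal K\times\mathcal K$ matrix $E$ by
$$E_{AA}=1-\omega'_A(\Delta_A-\sigma_{AA}),\qquad E_{AB}=\sqrt{\omega'_A\omega'_B}\,\sigma_{AB}\quad(A\ne B).$$

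**Lemma 2.2.** *We have*
$$0\le\|I-R\|^2-\big(|Y|-|\mathcal K|+1\big)\le\|E\|^2.$$
*If $Y=X$ and $\omega'=\omega$ on $\mathcal K$, then $R$ is an orthogonal projection of rank $|\mathcal K|-1$.*

*Proof.* Let $M$ be the $\mathcal K\times Y$ incidence matrix of the sets $\hat A\cap Y$, and let $\Omega=\operatorname{diag}(\omega')$. Let $\Pi$ be the orthogonal projection onto the hyperplane perpendicular to $\Omega^{1/2}\mathbf1$. For $N=\Pi\Omega^{1/2}M$ we have $N^{\mathsf T}N=R$. By (1),
$$MM^{\mathsf T}=\theta\mathbf1^{\mathsf T}+\mathbf1\theta^{\mathsf T}+\operatorname{diag}(\Delta)-(\sigma_{AB}).$$
As $\Pi\Omega^{1/2}\mathbf1=0$, this gives $NN^{\mathsf T}=\Pi-\Pi E\Pi$. The matrices $N^{\mathsf T}N$ and $NN^{\mathsf T}$ have the same trace and norm. Hence
$$\|I-R\|^2-|Y|=\|\Pi-NN^{\mathsf T}\|^2-\operatorname{rank}\Pi=\|\Pi E\Pi\|^2-(|\mathcal K|-1).$$
This proves the inequalities. In the last assertion $E=0$, so $NN^{\mathsf T}=\Pi$. ∎

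The next lemma is where non-shadows enter.

**Lemma 2.3.** *Let $\{x,y\}$ be a non-shadow. Then either $\mathcal L_x\cap\mathcal L_y=\emptyset$, or, after possibly exchanging $x$ and $y$, we have $x\notin H$, $y\in H$ and $\mathcal L_x\subseteq\mathcal L_y$. Consequently, if $x,y\in Y$ and $v_x,v_y\le S'/2$, then*
$$|R_{xy}|\ge\frac{v_xv_y}{S'}.$$

*Proof.* The subfamilies of sets containing $x$ and containing $y$ are disjoint. Neither contains the leaf $\emptyset$, so they cannot both have weight at least $S/2$. Thus at most one of $x,y$ lies in $H$, which gives the two alternatives. In the first, $R_{xy}=-v_xv_y/S'$. In the second, $R_{xy}=v_x(S'-v_y)/S'$. ∎

Write $Q_{xy}=\omega(\mathcal L_x\cap\mathcal L_y)$. By Lemma 2.2,
$$P=Q-\frac{uu^{\mathsf T}}S$$
is an orthogonal projection of rank $m$ on $\mathbb R^X$.

### 2.2 Warm up: square families and small total weight

The first consequence is the known square case.

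**Proposition 2.4.** *We have $n\ge m$. If $n=m$, then $e=\binom m2$.*

*Proof.* The matrix $P$ has rank $m$. If $n=m$, then $P=I$, and Lemma 2.3 shows that there is no non-shadow. ∎

Call $\mathcal F$ a *counterexample* if $n>m$ and $e\le\binom m2$. It remains to show that counterexamples have bounded $m$. In a counterexample every set has at most $m$ points, so $\Delta_A\le m$ for every leaf.

Suppose a point lies in all the sets, or in only one. Deleting it leaves $m$ distinct sets with a constant intersection size which do not form a sunflower, and it strictly decreases $e$. By Proposition 2.4 the result is again a counterexample. We therefore assume that counterexamples have no such points. In particular,
$$|\mathcal L_x|\ge2\quad\text{for every }x\in X.\tag{3}$$

The following case shows the method in its simplest form.

**Proposition 2.5.** *Every counterexample satisfies $256S^{10}>m$.*

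*Proof.* Suppose not. The mean of $\Delta_A$ over $\mathcal F$ is at least $m/S$, and $|A|-1\ge\Delta_A$. Lemma 2.1 therefore gives $\lambda\ge m/S^2$.

Let $c=1/(4S^2)$ and $Y=\{x:u_x\ge c\}$, and put $k=n-|Y|$. Let $R$ be the restriction of $P$ to $Y\times Y$, and let $D=\|I-R\|^2$. The eigenvalues of $R$ lie in $[0,1]$, so
$$D\le|Y|-\operatorname{tr}R\le|Y|-m+ck.$$
By Lemma 2.3, every non-shadow inside $Y$ has $R_{xy}^2\ge c^4/S^2\ge1/m$. So there are at most $mD$ ordered non-shadows inside $Y$.

Every point has degree at least $\lambda\ge4cm$ in $G$. Using $|Y|(|Y|-1)\ge m(m-1)+(2m-1)(|Y|-m)$, we obtain
$$2e\ge m(m-1)+(2m-1)(D-ck)-mD+4cmk\ge m(m-1)+(m-1)D+2cmk.$$
Either $k>0$ or $D=n-m>0$. Hence $e>\binom m2$, a contradiction. ∎

## 3 Structure of a large counterexample

Suppose that there is a sequence of counterexamples with $m\to\infty$. Asymptotic notation refers to this sequence and is uniform over points and leaves. We pass to subsequences when convenient. By Proposition 2.5, $S\to\infty$.

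Put
$$U=\sum_xu_x,\qquad V=\sum_xu_x^2,\qquad \mu=\frac V{S^2},\qquad \bar\theta=\frac1S\sum_A\omega_A\theta_A.$$
From $P_{xx}=u_x(1-u_x/S)\le1$ and $u_x\le S/2$ we get $u_x\le2$, and then $u_x\le S/(S-2)$. Also $m=\operatorname{tr}P=U-V/S$. Thus
$$u_x\le1+o(1),\qquad U=(1+o(1))m,\qquad V\le(1+o(1))m.\tag{4}$$
By (1), every leaf satisfies
$$\sum_{x\in\hat A}u_x=\sum_B\omega_B|\hat A\cap\hat B|=1+S(\bar\theta+\theta_A).\tag{5}$$
Summing with weights $\omega_A$ gives $\mu=2\bar\theta+1/S$. Equation (5) also gives $u^{\mathsf T}Pu=S^2\sum_A\omega_A(\theta_A-\bar\theta)^2$. Since $u^{\mathsf T}Pu\le V$,
$$\sum_A\omega_A(\theta_A-\bar\theta)^2\le\mu.\tag{6}$$

**Claim 3.1.** *We have $\bar\theta\ge\frac12-o(1)$. Hence $\mu\ge1-o(1)$ and $S^2\le(1+o(1))m$.*

*Proof of claim.* Suppose that $\bar\theta\le\frac12-\eta$ along a subsequence, where $0<\eta\le\frac14$ is fixed. Then $0<\mu\le1$ and $\bar\theta>-1/(2S)$. Each $\theta_A$ is a multiple of $\frac12$, so by (6) the leaves with $\theta_A\ne0$ have total weight at most $\mu/\eta^2$. The others have weight $S-O(1)$, so (6) forces $\bar\theta=o(1)$ and $\mu=o(1)$. The leaves with $\theta_A\ne0$ thus have total weight $o(1)$. As $\Delta_A\le m$, there are $o(m)$ of them.

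Let $z=(1-o(1))m$ be the number of leaves with $\theta_A=0$. By (1) their sets $\hat A$ are pairwise disjoint. For any other leaf $B$, the set $\hat B$ meets each of them in $\theta_B\ge1$ points, so $\Delta_B\ge(z-2)\theta_B$. This forces $\theta_B=1$ and $\Delta_B=(1-o(1))m$.

By (3), at least one such leaf $B$ exists. If it is unique, then every point lies in $\hat B$ and in exactly one other set $\hat A$. This gives $n=m$, which is excluded.

Otherwise take two such leaves $B,C$. If one is $\emptyset$, the other has $(2-o(1))m$ points, which is impossible. So both belong to $\mathcal F$, and $|B|\le m$ gives $\lambda=o(m)$. Then $B$ and $C$ alone cover $(2-o(1))\binom m2$ pairs, a contradiction. ∎

Let $\hat G$ be the graph on $X$ whose edges are the pairs contained in some $\hat A$. We can count edges in $\hat G$ instead of $G$ at negligible relative cost.

**Claim 3.2.** *Suppose that $Y\subseteq X$ contains $x$ whenever $\mathcal L_x\subseteq\mathcal L_y$ for some $y\in Y$. Then the number of edges of $\hat G$ meeting $Y$ is at most $1+o(1)$ times the number of edges of $G$ meeting $Y$.*

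*Proof of claim.* By Lemma 2.3, an edge of $\hat G$ that is not in $G$ has the form $\{x,y\}$ with $x\notin H$, $y\in H$ and $\mathcal L_x\subseteq\mathcal L_y$. Charge it to $x$. If the edge meets $Y$, then $x\in Y$.

Fix $A\in\mathcal F$ containing $x$. Every such $y$ lies in $\hat A\cap H$, so $x$ is charged at most $\nu=|\hat A\cap H|=\theta_A+\theta_\emptyset$ times. Adding (5) for $A$ and for $\emptyset$, and using $\bar\theta\ge0$, gives $2(|\hat A|+|H|)\ge S\nu$. Thus
$$|A|=|\hat A|+|H|-2\nu\ge(S/2-2)\nu.$$
Since $\deg_G(x)\ge|A|-1\ge|A|/2$, the charge to $x$ is $o(\deg_G(x))$. Summing over $x\in Y$ proves the claim. ∎

**Claim 3.3.** *We have $m=(1+o(1))V=(1+o(1))\mu S^2$.*

*Proof of claim.* By Cauchy–Schwarz,
$$\sum_{x\ne y}Q_{xy}=\sum_A\omega_A|\hat A|^2-U\ge\frac{U^2}S-U=(1-o(1))\frac{m^2}S.$$
Since $Q=P+uu^{\mathsf T}/S$ and $Q_{xx}=u_x$,
$$\sum_{x\ne y}Q_{xy}^2\le m+\frac{2V}S+\frac{V^2}{S^2}-V.$$
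Now $S^2\le(1+o(1))V$ and $V\le(1+o(1))m$, so the right side is at most $(mV+o(m^2))/S^2$. The off-diagonal entries of $Q$ are supported on the edges of $\hat G$. Cauchy–Schwarz and Claim 3.2 with $Y=X$ give
$$(1+o(1))m^2\ge2|E(\hat G)|\ge(1-o(1))\frac{m^4}{mV+o(m^2)}.$$
Hence $V\ge(1-o(1))m$, and (4) gives the reverse inequality. ∎

Call a leaf *low* if $\theta_A\le0$, and *high* otherwise. High leaves have $\theta_A\ge\frac12$. By (1), the sets $\hat A$ of the low leaves are pairwise disjoint, and all low leaves have the same value $\theta_A=-t$. If $t>0$, there is only one low leaf. Moreover, if $A$ is low and $\hat B$ meets $\hat A$ for some $B\ne A$, then $\theta_B\ge t+1$.

Let $S_+$, $w_x$, $Q^+$ and $P^+$ be the analogues of $S$, $u_x$, $Q$ and $P$ in which only high leaves are counted. By Lemma 2.2, $P^+=Q^+-ww^{\mathsf T}/S_+$ is an orthogonal projection. By (3), $0<w_x\le u_x$.

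**Claim 3.4.** *There are $O(S)$ low leaves, of total weight $O(1)$. The points with $w_x<0.99$ satisfy $\sum w_x=o(m)$, and at least $(1-o(1))m$ points have $w_x\ge0.99$.*

*Proof of claim.* By (6), the low leaves have total weight at most $\mu/\bar\theta^2=O(1)$. If there are $z\ge2$ of them, then $t=0$ and $|\hat B|\ge z\theta_B$ for every high leaf $B$. Thus $U=\sum_B\omega_B|\hat B|\ge zS\bar\theta$, and Claim 3.3 gives $z=O(S)$.

Each low leaf has $\omega_A|\hat A|\le1$, so $\sum_x(u_x-w_x)=O(S)=o(m)$. By (4) and Claim 3.3, both $\sum w_x$ and $\sum w_x^2$ equal $(1+o(1))m$. Therefore
$$\sum_xw_x\Big(\frac S{S-2}-w_x\Big)=o(m).$$
All terms are non-negative, and the remaining assertions follow. ∎

## 4 Proof of Theorem 1.3

We continue with the sequence of counterexamples from Section 3.

### 4.1 Choosing the points and the weights

Let $c=0.7/\sqrt\mu$, so that $c\le0.701$ for large $m$. Call $x$ *small* if $w_x<c$, and *big* otherwise. Write $X_{\rm s}$ and $X_{\rm b}$ for the two sets of points, and $n_{\rm b}=|X_{\rm b}|$. Let $e_{\rm b}$ count the edges of $G$ inside $X_{\rm b}$, and let $e_{\rm s}=e-e_{\rm b}$. Put
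$$W=\sum_{x\in X_{\rm s}}w_x,\qquad W_A=\sum_{x\in\hat A\cap X_{\rm s}}w_x .$$

If there is a low leaf, then $\bar\theta-t\ge-1/S$ by (5). After passing to a subsequence, one of the following cases holds.

* **Case I.** $\mu\to\infty$.
* **Case II.** $\mu$ is bounded, and either there is no low leaf or $\bar\theta-t$ is bounded below by a positive constant.
* **Case III.** $\mu$ is bounded, $t$ is constant and $\bar\theta\to t$. Then $t\ge\frac12$, so there is a unique low leaf $Z$. We are in **Case IIIa** if every small point of $\hat Z$ has $w_x\le0.01$, and in **Case IIIb** otherwise.

*Discard* every low leaf with $W_A\ge4000$, and also discard $Z$ in Case IIIb. Let $q$ be the number of discarded leaves and $\mathcal K$ the set of remaining leaves. For a low leaf $A\in\mathcal K$, let
$$b_A=\Delta_A-|\hat A\cap X_{\rm s}|=2t+|\hat A\cap X_{\rm b}|.$$

**Claim 4.1.** *Every low leaf $A\in\mathcal K$ has $b_A\ge\mu-o(1)$, and $b_A=\Omega(S)$ in Case II. Moreover, the sum of $1/b_A$ over these leaves is $O(1)$.*

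*Proof of claim.* Let $j=|\hat A\cap X_{\rm b}|$. By (5),
$$1+S(\bar\theta-t)=\omega_A|\hat A|+\sum_{x\in\hat A}w_x\le1+2j+4000.$$
If $S(\bar\theta-t)\le8000$, then $b_A\ge2t\ge\mu-o(1)$. Otherwise $j\ge S(\bar\theta-t)/4\ge2(\bar\theta-t)$, so $b_A\ge2\bar\theta$. The same bound on $j$ gives $b_A=\Omega(S)$ in Case II, and also whenever $t=0$. The last assertion follows because there are $O(S)$ low leaves if $t=0$, and only one if $t>0$. ∎

Set $\omega'_A=\omega_A$ for high leaves and $\omega'_A=1/b_A$ for low leaves in $\mathcal K$. Let $v_x$, $R$ and $E$ be as in Section 2.1 with $Y=X_{\rm b}$, and put $D=\|I-R\|^2$. We have $S'=S+O(1)$ and $w_x\le v_x\le3$.

For a small point $x$, define
$$\vartheta_x=\frac1{w_x}\sum_{\substack{B\in\mathcal L_x\\B\text{ high}}}\omega_B\theta_B\ \ge\frac12,\qquad \beta_x=\frac1{w_x}\sum_{y\in X_{\rm s}}(Q^+_{xy})^2\ \ge w_x .$$
Let $\gamma_x=\beta_x+2(\vartheta_x-t)/b_A$ if $x\in\hat A$ for a low leaf $A\in\mathcal K$, and let $\gamma_x=\beta_x$ otherwise.

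The low–low block of $E$ is zero by the choice of $b_A$. The high–high block has squared norm $\sum_{x\in X_{\rm s}}w_x\beta_x$. For a low leaf $A\in\mathcal K$, the bound $\sigma_{AB}\le\theta_B-t$ gives
$$\sum_{B\text{ high}}E_{AB}^2\le\frac1{b_A}\sum_{B\text{ high}}\omega_B\sigma_{AB}(\theta_B-t)=\frac1{b_A}\sum_{x\in\hat A\cap X_{\rm s}}w_x(\vartheta_x-t).$$
Hence $\|E\|^2\le\Gamma$, where $\Gamma=\sum_{x\in X_{\rm s}}w_x\gamma_x$. Lemma 2.2 now yields
$$n_{\rm b}-m+q\le D\le n_{\rm b}-m+q+\Gamma.\tag{7}$$

### 4.2 Non-shadows among the big points

**Claim 4.2.** *We have $e_{\rm b}\ge\binom m2+0.02mD-m(q+\Gamma)$.*

*Proof of claim.* Let $T$ be the set of big points with $v_x\ge0.99$. Put $L=X_{\rm b}\setminus T$ and $L_0=\{x\in L:v_x<0.73\}$. Since $\sum_{x\in X_{\rm b}}v_x\le U+O(S)$, Claim 3.4 gives
$$(1-o(1))m\le|T|\le1.02m.$$

By Lemma 2.3 and Claim 3.3, a non-shadow inside $X_{\rm b}$ satisfies
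$$1.95mR_{xy}^2\ge(1.95-o(1))\,\mu v_x^2v_y^2.$$
Suppose $y\in T$. The right side is at least $1$ if $v_x\ge0.73$. It is at least $0.935$ for every big $x$, because $\mu v_x^2\ge0.49$. So the number $\bar e$ of ordered non-shadows inside $X_{\rm b}$ satisfies
$$\bar e\le1.95m\sum_{x\ne y}R_{xy}^2+2(0.065)|T||L_0|+|L|^2.$$

The middle term is at most $0.133m|L_0|$. For the last term, $n_{\rm b}-m\ge|L|-o(m)$ implies $|L|^2\le(n_{\rm b}-m)^2+o(m)|L|$. On the other hand, $R_{xx}\le v_x$ gives
$$1.95m\sum_x(1-R_{xx})^2\ge0.133m|L_0|+10^{-4}m|L|.$$
Together these show that $\bar e\le1.95mD+(n_{\rm b}-m)^2$. Therefore
$$2e_{\rm b}=n_{\rm b}(n_{\rm b}-1)-\bar e\ge m(m-1)+(2m-1)(n_{\rm b}-m)-1.95mD.$$
Substituting $n_{\rm b}-m\ge D-q-\Gamma$ from (7) proves the claim. ∎

### 4.3 Shadows through the small points

**Claim 4.3.** *We have $e_{\rm s}\ge m\Gamma+mW/2000$.*

*Proof of claim.* For a small point $x$, let $s(x)$ be the number of its big neighbours in $\hat G$ plus half the number of its small neighbours in $\hat G$. Claim 3.2 applies to $X_{\rm s}$, so
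$$e_{\rm s}\ge(1-o(1))\sum_{x\in X_{\rm s}}s(x).$$

Fix $x$, omit it from the subscripts of $w,\vartheta,\beta,\gamma$, and put $\tau=\bar\theta+\vartheta$. For every high leaf $A$,
$$\sum_{y\in\hat A}w_y=1+S_+\theta_A+\sum_{B\text{ high}}\omega_B\theta_B\ge1+S_+(\theta_A+\bar\theta).\tag{8}$$
As $w<1$, this and (1) give
$$\sum_{y:\,y\ne x}Q^+_{xy}w_y\ge wS_+\tau,\qquad \sum_y(Q^+_{xy})^2=w+2w^2\vartheta .$$
Big points have $w_y\le1+o(1)$, and small points have $2w_y^2\le0.99$. Cauchy–Schwarz therefore gives
$$(wS_+\tau)^2\le(1+o(1))\,s(x)\Big(\sum_{y\in X_{\rm b}}(Q^+_{xy})^2+0.99\sum_{y\in X_{\rm s}\setminus\{x\}}(Q^+_{xy})^2\Big).$$
Since $S_+^2=(1+o(1))m/\mu$, we obtain
$$s(x)\ge(1-o(1))\,mw\varphi,\qquad\text{where}\quad \varphi=\frac{\tau^2}{\mu\big(1+w(2\vartheta-1)-0.01(\beta-w)\big)}.\tag{9}$$

We have $\tau^2\ge4\bar\theta\vartheta=(1-o(1))\mu\cdot2\vartheta$. The bracket in the denominator of $\varphi$ is at most $2\vartheta$, and also at most $1+2w\tau$. Hence
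$$\varphi\ge1-o(1)\qquad\text{and}\qquad\varphi\ge\frac{\tau^2}{\mu(1+2w\tau)}.\tag{10}$$
It now suffices to prove
$$\gamma\le(0.999+o(1))\varphi,\tag{11}$$
because (9)–(11) then give $(1-o(1))s(x)\ge mw(\gamma+1/2000)$.

To bound $\beta$, write $Q^+=P^+ +ww^{\mathsf T}/S_+$. Row $x$ of $P^+$ has length at most $\sqrt w$. Also $\sum_{y\in X_{\rm s}}w_y^2=o(m)$ by Claim 3.4. The triangle inequality gives
$$\sqrt\beta\le1+o(\sqrt{w\mu}).\tag{12}$$

In Case I we have $\tau\ge\mu/3$ and $w\le0.7/\sqrt\mu$. By (10),
$$\varphi\ge\frac{\tau}{2\sqrt\mu}\ge\frac{\sqrt\mu}6.$$
Meanwhile $\beta=o(\sqrt\mu)$ by (12), and $\gamma-\beta\le3\tau/\mu$ by Claim 4.1. Thus $\gamma=o(\varphi)$.

Now let $\mu$ be bounded, so that $\beta\le1+o(1)$. If $\beta\le0.9$, then $\beta\le(0.9+o(1))\varphi$. If $\beta>0.9$, then the bracket in (9) is at most
$$1+0.71(2\vartheta-1)-0.001\le0.999\cdot2\vartheta,$$
so $\varphi\ge(1-o(1))/0.999$. This proves (11) whenever $\gamma=\beta$, which includes all of Case IIIb.

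In Case II we have $\gamma-\beta=O(\tau/S)$, while $\varphi=\Omega(\tau)$ by (10). So (11) holds here too.

It remains to treat $x\in\hat Z$ in Case IIIa, with $Z\in\mathcal K$. Then $w\le0.01$ and $\vartheta\ge t+1$, so $\tau\ge2-o(1)$. By Claim 4.1,
$$\mu\gamma\le(1+o(1))(2\bar\theta+2\vartheta-2t)\le(1+o(1))(2\tau-1).$$
For $\tau\ge1.8$ we have $\tau^2\ge1.2(2\tau-1)(1+0.02\tau)$. Together with (10), this proves (11). ∎

### 4.4 Completing the proof

Adding Claims 4.2 and 4.3, and recalling that $e\le\binom m2$, we obtain
$$0.02D+\frac W{2000}\le q.\tag{13}$$

Suppose first that we are not in Case IIIb. The sets $\hat A$ of the discarded leaves are disjoint, so $q\le W/4000$. Then (13) forces $D=W=q=0$. There are thus no small points, and (7) gives $n\le m$, a contradiction.

In Case IIIb we have $q=1$, so $D$ and $W$ are bounded. The next claim therefore finishes the proof.

**Claim 4.4.** *In Case IIIb, $D+W$ is unbounded.*

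*Proof of claim.* Suppose that $D+W=O(1)$. Here $\mathcal K$ consists of the $m$ high leaves. So $R$ is the restriction of $P^+$ to the big points, and $P^+$ has rank $m-1$.

Put $\ell=2t$, a fixed positive integer. By (1), each high leaf has $\theta_A=t+j_A$ with an integer $j_A\ge0$. By (6),
$$\sum_{A\text{ high}}\omega_Aj_A^2=O(1).\tag{14}$$

Write $p_x=P^+_{xx}=(1-o(1))w_x\le1$. By (7),
$$\sum_{x\in X_{\rm b}}(1-p_x)=n_{\rm b}-(m-1)+\sum_{x\in X_{\rm s}}p_x\le D+W.$$
For a high leaf, let $g_A=\sum_{x\in\hat A}(1-p_x)$. Then
$$\sum_{A\text{ high}}\omega_Ag_A=\sum_xw_x(1-p_x)=O(1).$$
Call $A$ *full* if $g_A\le\sqrt S$. The high leaves that are not full have total weight $o(1)$. If $A$ is full and $j_A$ is bounded, then $|\hat A|=g_A+\sum_{x\in\hat A}p_x$, the equality in (8), and (14) give
$$|\hat A|=(1+o(1))(\ell+j_A)S,\qquad \omega_A=\frac{1+o(1)}{(\ell+j_A)S}.\tag{15}$$

Some point of $\hat Z$ has $w_x>0.01$, and all high leaves in its family $\mathcal L_x$ have $j_A\ge1$. By (14), there is a constant $J$ such that the leaves with $j_A>J$ have total weight below $0.005$. Let $\mathcal B$ be the set of full leaves with $1\le j_A\le J$. It has weight at least $0.004$, so $|\mathcal B|=\Omega(S)$ by (15).

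Call a leaf *ordinary* if it is full and $j_A=0$. Fix $B\in\mathcal B$. All but at most $S^{3/4}$ points of $\hat B$ have $p_x\ge1-S^{-1/4}$. These points are big and satisfy $w_x=1+o(1)$. Summing over the non-ordinary high leaves $A\ne B$, we get from (14) that
$$\sum_A\omega_A|\hat A\cap\hat B|^2=\sum_A\omega_A(\ell+j_A+j_B)^2=O(1).$$
Hence, for all but $O(S^{3/2})$ pairs in $\hat B$, these leaves contribute at most $S^{-3/2}$ to $Q^+_{xy}$.

This leaves $\Omega(S^2)$ pairs of distinct big points in $\hat B$ for which
$$SR_{xy}=(1+o(1))\Big(\frac1{\ell+j_B}+\frac d\ell\Big)-1+o(1),$$
where $d$ is the number of ordinary leaves in $\mathcal L_x\cap\mathcal L_y$. Since $d$ is an integer and $1\le j_B\le J$, the bracket differs from $1$ by at least $1/(\ell(\ell+J))$. Thus $|R_{xy}|=\Omega(1/S)$, and these pairs contribute $\Omega(1)$ to $D$.

No such pair lies in $\hat C$ for another $C\in\mathcal B$, because $\omega_C>S^{-3/2}$ by (15). Summing over $B\in\mathcal B$ gives $D=\Omega(S)$, a contradiction. ∎

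Counterexamples therefore have bounded $m$. Together with Proposition 2.4, this proves Theorem 1.3. ∎

*Proof of Corollary 1.4.* Assign to each point the set of blocks containing it. Any two of these sets share $\lambda$ blocks, and fewer than $\lambda$ blocks lie in all of them. So the sets are distinct and do not form a sunflower. Their shadow consists exactly of the intersecting pairs of blocks, and Theorem 1.3 applies. ∎
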